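\documentclass[12pt]{article}
\usepackage[letterpaper, left=1.1in, right=1.1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{natbib}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\e}{\epsilon}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}

\title{Marginal Mixing of the Transvection Walk over Every Finite Field:
Walk Lengths, Logarithmic Cutoff, and Public Skeletons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

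\begin{abstract}
We determine, up to logarithmic factors, how many random row operations are needed before prescribed entries of a matrix in $\SL_n(\F_q)$ reach equilibrium. Over every finite field, any $m$ entries are within $\e$ of their stationary law after $(m+n)\log^{O(1)}(n/\e)$ steps, even when the row pairs used by the walk are revealed. A bound of this type was known for $q\ge(5000n)^{6n^2}$, while over $\F_2$ the available bound for the $n$ diagonal entries was of order $n^2\log n$. Our result proves a conjecture of Braverman, Jain and Newman up to a polylogarithmic factor. It does not give their conjectured constant factor. The proof is a contraction inequality for relative entropy that applies to arbitrary linear statistics. We deduce a cutoff on the logarithmic time scale and nearly optimal limited independence for trapdoored matrices.
\end{abstract}

\section{Introduction}

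The transvection walk builds a random invertible matrix by repeatedly adding a random multiple of one row to another \citep{DSC}. It is the randomized form of Gaussian elimination and, over $\F_2$, a random linear reversible circuit. Whoever knows its $t$ steps can multiply a vector by the resulting matrix or its inverse in $2t$ field operations. For this reason \citet{Sotiraki} proposed short walks as trapdoored matrices, which should appear random and yet admit fast multiplication with a secret key.

The whole matrix needs nearly $n^2$ steps to mix, and by then the trapdoor saves almost nothing. The relevant statistical question is how much of the matrix is random at earlier times. \citet{BJN} proved that any set $S$ of entries mixes in $O(|S|+n\log(n/\e))$ steps when $q\ge(5000n)^{6n^2}$. Their proof counts points on algebraic varieties, and a single field element must then have order $n^2\log n$ bits. Their Conjecture~1.3 asserts the same bound over every finite field when the row pairs are public, and the bound with $|S|$ replaced by $|S|\log q/\log(qn)$ when they are hidden.

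We remove the assumption on the field at the cost of a polylogarithmic factor in the number of steps. This identifies the mixing exponent over every finite field, including $\F_2$. The conjecture in its constant-factor form remains open.

Let $\F=\F_q$ and let $e_1,\ldots,e_n$ be the standard basis of $E=\F^n$. Draw independent uniform pairs $(i_s,j_s)$ of distinct indices and independent uniform coefficients $\alpha_s\in\F$, and set
\[
T_s=I+\alpha_se_{i_s}e_{j_s}^T,\qquad G_t=T_t\cdots T_1 .
\]
The sequence of pairs is the \emph{skeleton} $\sigma$. A matrix $G$ is a linear functional on $E\otimes E$ through $\langle x\otimes y,G\rangle=x^TGy$. Observing $m$ independent linear statistics of $G$ means observing its restriction $G|_V$ to a subspace $V\subseteq E\otimes E$ of dimension $m$. An \emph{entry set} $S$ corresponds to $V=\operatorname{span}\{e_i\otimes e_j:(i,j)\in S\}$. Let $\Pi$ be the uniform law on $\SL_n(\F)$ and $\Pi_V$ its image under restriction to $V$. We study the distances
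\begin{align*}
d_V(t)&=\max_{X\in\SL_n(\F)}\norm{\operatorname{Law}\big((G_tX)|_V\big)-\Pi_V}_{TV},\\
\bar d_V(t)&=\max_{X\in\SL_n(\F)}\E\norm{\operatorname{Law}\big((G_tX)|_V\mid\sigma\big)-\Pi_V}_{TV}
\end{align*}
for a hidden and a public skeleton. By convexity, $d_V\le\bar d_V$.

Section~\ref{sec:background} introduces the entropy deficiency used to control these distances. Section~\ref{sec:main} proves the mixing bound and the logarithmic cutoff. Both come from one inequality, which halves the deficiency of an observation at the price of a few extra columns. Section~\ref{sec:applications} treats diagonals, submatrices and trapdoored matrices, and Section~\ref{sec:gap} describes what separates our bound from the conjecture. The Appendix proves the auxiliary mixing estimates.

Earlier work over small fields concerns whole columns, which evolve as a Markov chain. For $q=2$, one column has cutoff at order $n\log n$ \citep{BHP}, the whole matrix mixes in $O(n^2\log n)$ steps \citep{BH}, and $k$ columns mix in $O(nk\log n)$ steps \citep{PS}. \citet{BHO} treat the whole matrix over prime fields with coefficients $\pm1$. For a general entry set these results charge for every column that the set meets, however few of its entries are read. Pseudorandomness of Kac's walk, the analogue over the reals, is studied by \citet{PSV}.

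\section{Background and Motivation}
\label{sec:background}

The process $G_t|_V$ is usually not Markov, and at times $t\ll n^2$ the law of $G_t$ is almost singular with respect to $\Pi$. We therefore compare different observations with one another through their entropies. Logarithms are natural, $H$ is Shannon entropy, and $I(\cdot\,;\cdot\mid\cdot)$ is conditional mutual information.

Let $Z$ be a random linear functional and let $U\subseteq V$ be subspaces of its domain that are determined by a random variable $Y$. Define the \emph{deficiency}
\[
D(Z;V/U\mid Y)=\E[\dim(V/U)]\log q-H\big(Z|_V\;\big|\;Z|_U,Y\big),
\]
and write $V$ for $V/0$. This is the mean relative entropy of the conditional law of $Z|_V$ from the uniform law on the extensions of $Z|_U$. It lies between $0$ and $\E[\dim(V/U)]\log q$. For $U\subseteq U'\subseteq V$, the chain rule gives
\begin{align}
D(Z;V/U\mid Y)&=D(Z;U'/U\mid Y)+D(Z;V/U'\mid Y),\label{eq:add}\\
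D(Z;V/U\mid Y,Y')&=D(Z;V/U\mid Y)+I\big(Z|_V;Y'\;\big|\;Z|_U,Y\big).\label{eq:cond}
\end{align}
In particular, further conditioning can only increase a deficiency. Vectors act as functionals on $E$ by the dot product. Put
\[
\Delta_t(V)=D(G_t;V\mid\sigma).
\]

We say that $V$ has \emph{type} $(a,b;m,p,p')$ if there are subspaces $L\subseteq A\subseteq E$ and $R\subseteq B\subseteq E$ such that
\[
V\subseteq A\otimes B,\quad \dim A\le a,\quad\dim B\le b,\quad\dim L\le p,\quad\dim R\le p',
\]
and the image of $V$ in $(E/L)\otimes(E/R)$ has dimension at most $m$. An example is a subset of an $a\times b$ submatrix made of $p$ rows, $p'$ columns and $m$ other entries. The parameters are real upper bounds and may exceed $n$. Let $\Phi_t(a,b;m,p,p')$ be the maximum of $\Delta_t(V)$ over this type.

Types are preserved by invertible maps of either tensor factor. Conditioning on the first step therefore shows that $\Phi_t$ is nonincreasing in $t$. Each of $G_t^T$, $G_t^{-1}$ and $G_t^{-T}$ is again a walk of length $t$, whose skeleton is a bijective function of $\sigma$. Hence
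\begin{equation}
\Phi_t(a,b;m,p,p')=\Phi_t(b,a;m,p',p).\label{eq:sym}
\end{equation}

Throughout, $\ell\ge\log n$ is an integer larger than a suitable absolute constant. A quantity is \emph{negligible}, written $\negl$, if it is at most $(n\log(2q))^Ce^{-\ell/C}$ for an absolute constant $C$. By Pinsker's inequality, a negligible deficiency gives a negligible total variation distance from the uniform law.

\section{Marginal Mixing Theory and Logarithmic Cutoff}
\label{sec:main}

For $\e\in(0,1)$, let $T_\e(V)$ and $\bar T_\e(V)$ be the first times at which $d_V$ and $\bar d_V$ are at most $\e$. Our main result bounds these times by the number of statistics, whatever their arrangement.

\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ with the following property. Let $n\ge256$, let $q$ be any prime power, let $V\subseteq E\otimes E$ have dimension $m$, and let $\e\in(0,1)$. Then $\bar d_V(t)\le\e$ for all
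\[
t\ge C\,(m+n)\log^{20}\!\left(\frac{n\log(2q)}{\e}\right).
\]
If $V$ is an entry set, then $t\ge C(m+n)\log^{20}(n/\e)$ suffices.
\end{theorem}

Applying this with $\e^2$ and using Markov's inequality gives the form used by \citet{BJN}: from any fixed start, the conditional distance is at most $\e$ for all but a fraction $\e$ of skeletons. A counting bound then locates the transition on the logarithmic scale.

\begin{theorem}
\label{thm:cutoff}
Let $q_n$ be any prime powers and let $S_n$ be entry sets with $|S_n|\ge n$. For every $\e\in(0,1)$,
\[
\lim_{n\to\infty}\frac{\log T_\e(S_n)}{\log|S_n|}=\lim_{n\to\infty}\frac{\log\bar T_\e(S_n)}{\log|S_n|}=1 .
\]
\end{theorem}

Both theorems rest on the following contraction inequality. Its first term involves only $b_*$ columns and will be handled by transposing. Its second term can be iterated.

\begin{theorem}
\label{thm:contraction}
Assume $\ell^{18}\le n$. Let $h\ge1$ and $P=10(h+p)\ell$, and suppose that
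\[
a\le b,\qquad b\ge\sqrt n,\qquad (h+p)b\ge n,\qquad P\le\min(b,n/4).
\]
Put $b_*=p'+m/h$ if $b\le n/\ell^4$, and $b_*=p'+P+m/h$ otherwise. Then for all integers $t\ge0$ and $\tau\ge(h+p)b\ell^{10}$,
\[
\Phi_{t+\tau}(a,b;m,p,p')\le\Phi_t(a,b_*;m,p,p')+\tfrac12\,\Phi_t(a,b+P;m,p,p'+P)+\negl .
\]
\end{theorem}

The idea is that adding $1$ to a coefficient preserves the law of the walk and changes its endpoint by a rank-one matrix $ur^T$. If $r$ is nearly uniform given $u$ and the observation, then the observation is nearly uniform in all directions $ur^T$. Otherwise the observation carries information about the steps that produced $r$. Two disjoint periods of time each give such a bound, and the information about both together is at most the deficiency left by the rest of the walk. This use of the chain rule is in the spirit of the pinning argument of \citet{Montanari}.

We need three lemmas. The first supplies the vectors $u$ and $r$, and the second covers observations of nearly $n^2$ statistics. They are proved in the Appendix.

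\begin{lemma}
\label{lem:short}
Assume $\ell^{18}\le n$ and put $N=n\ell^4$.
\begin{enumerate}
\item[(a)] If $1\le k=\dim B\le n/4$ and $t\ge kn\ell^3$, then $\Delta_t(E\otimes B)$ is negligible.
\item[(b)] Let $x_0,y_0\ne0$ satisfy $x_0^Ty_0=0$, and put $x=G_N^Tx_0$ and $y=G_N^{-1}y_0$. Then $D(y;E\mid\sigma)+D(x;E/\langle y\rangle\mid\sigma,y)$ is negligible.
\item[(c)] If $(\dim A+\ell)(\dim B+\ell)\ell^2\le n$, then $\Delta_N(A\otimes B)$ is negligible.
\end{enumerate}
\end{lemma}

\begin{lemma}
\label{lem:whole}
If $n\ge256$ and $t\ge60n^2\ell^2$, then $\log|\SL_n(\F)|-H(G_t\mid\sigma)$ is negligible.
\end{lemma}

The third lemma says that a few random vectors $u$ detect all of $V$ outside a small space of columns. We identify $x\otimes y$ with $xy^T$, so that $\langle\Xi,ur^T\rangle=r^T\Xi^Tu$ for $\Xi\in E\otimes E$.

\begin{lemma}
\label{lem:algebra}
Let $\dim L\le p$ and $h\ge1$, and suppose the image of $V$ in $(E/L)\otimes(E/R_0)$ has dimension at most $m$. There is a subspace $R_*\supseteq R_0$ with $\dim R_*\le\dim R_0+m/h$ such that, for at least $4(h+p)\ell$ independent uniform vectors $u_s\in E$,
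\[
\{\Xi\in V:\Xi^Tu_s\in R_*\text{ for all }s\}=V\cap(E\otimes R_*)
\]
except with probability $n^2e^{-\ell}$. If $V\subseteq E\otimes B$ and $R_0\subseteq B$, then $R_*\subseteq B$.
\end{lemma}

\begin{proof}
A bar denotes extension of scalars to the algebraic closure. For $\bar R_0\subseteq R\subseteq\bar E$, set
\[
f(R)=\dim\big(\bar V\cap(\bar E\otimes R)\big)-(h+p)\dim R .
\]
Since $f(R+R')+f(R\cap R')\ge f(R)+f(R')$, there is a unique largest maximizer. It is fixed by the Frobenius map, so it equals $\bar R_*$ for some $R_*\subseteq E$. The last assertion holds because otherwise intersecting with $\bar B$ would increase $f$.

Put $V_*=V\cap(E\otimes R_*)$ and $c=\dim(R_*/R_0)$. The quotient of $V_*$ by $V\cap(E\otimes R_0)$ embeds in $E\otimes(R_*/R_0)$. Reducing modulo $L$ shows that it has dimension at most $m+pc$. Thus $f(\bar R_*)\ge f(\bar R_0)$ gives $hc\le m$.

Now let $V_*\subseteq U\subseteq V$, and consider the maps $\Lambda_u:\bar U\to\bar E/\bar R_*$ given by $\Xi\mapsto\Xi^Tu$. Let $k$ be their largest rank over $u\in\bar E$, attained at $u_0$, and write the image of $\Lambda_{u_0}$ as $R/\bar R_*$. We use the maximal rank argument of \citet{Flanders} and \citet{FR}. If $\Xi\in\ker\Lambda_{u_0}$, then $\Xi^Tu\in R$ for every $u$, since otherwise $\Lambda_{u_0+zu}$ would have rank greater than $k$ for all but finitely many $z$. Hence $\ker\Lambda_{u_0}\subseteq\bar V\cap(\bar E\otimes R)$, and $f(R)\le f(\bar R_*)$ yields
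\[
\dim(U/V_*)\le(h+p+1)k .
\]

Some $k\times k$ minor of $\Lambda_u$ is a nonzero polynomial over $\F$ of degree $k$. It vanishes at $u$ to order at least $k-\operatorname{rank}\Lambda_u$. A nonzero polynomial of degree $k$ has average vanishing order at most $k/q$ on $\F^n$ \citep{DKSS}. So $\E\operatorname{rank}\Lambda_u\ge k/2$ for uniform $u\in E$. Each new vector therefore multiplies the expected dimension of the surviving space modulo $V_*$ by at most $1-1/(4(h+p))$. Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contraction}]
Fix $V$ of the given type, with subspaces $A,B,L,R$, and write $G=G_{t+\tau}$. In the \emph{narrow case} $b\le n/\ell^4$, put $k=\lfloor n/(b\ell^3)\rfloor$, so that $\ell\le k\le\sqrt n/\ell^3$. In the remaining \emph{wide case}, put $k=1$. Let $W=\lceil4(h+p)\ell/k\rceil$. Since $k\le h+p$, we have $2Wk\le P$. Since $N/k\le b\ell^8$, we have $8WN\le\tau$.

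\smallskip
\emph{Marked steps.}
Divide the first $4WN$ steps into $2W$ windows of length $2N$. At least $t+4WN$ steps remain. Call the first half of a window its \emph{scrambler}, and cut the second half into blocks of $k$ consecutive steps. A block uses $2k$ distinct indices with probability at least $1/2$, so every window contains such a block except with negligible probability. The exceptional skeletons contribute a negligible amount to $\Delta_{t+\tau}(V)$. From now on we fix a nonexceptional skeleton for the second halves, and we \emph{mark} the steps of the first such block in each window. The coefficients are still independent and uniform, and the scramblers and the remaining steps are independent walks.

For a marked step $s$, define
\[
u_s=GG_s^{-1}e_{i_s},\qquad r_s=G_s^Te_{j_s},\qquad v_s=G_s^{-1}e_{i_s},
\]
so that $u_s=Gv_s$ and $r_s^Tv_s=0$. None of these vectors depends on the coefficients in the block containing $s$. For window $w$, let $\br_w=(r_s)_s$, viewed as a functional on $E^k$, and let $\bu_w=(u_s|_A)_s$. Let $\cP_w$ be the list of all steps before window $w$, and let $\cP=\cP_{2W+1}$ list the steps in all windows.

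In the narrow case, let $\Theta$ be trivial, $Q=0$ and $B_0=B$. In the wide case, let $\Theta$ be the list of all $v_s$, let $Q$ be their span, and let $B_0=E$. In that case we write $r_w,v_w$ for the vectors of the single marked step of window $w$. Put $Q_w=\langle v_w\rangle$ in the wide case and $Q_w=0$ in the narrow case. We claim the following.
\begin{enumerate}
\item[(i)] Except with negligible probability, the $v_s$ are linearly independent, and in the narrow case they are linearly independent modulo $B$.
\item[(ii)] The law of $(\bu_1,\ldots,\bu_{2W})$ given $Q$ has negligible mean total variation distance from uniform.
\item[(iii)] For each $w$, $D(\br_w;B_0^k/Q_w\mid\sigma,\Theta,\cP_w)$ is negligible.
\end{enumerate}

In the narrow case, Lemma~\ref{lem:short}(c) applies to any tensor product with one factor of dimension at most $k$ and the other of dimension at most $b$. Let $F$ be the product of the steps in scrambler $w$, and condition on all other steps. Then $\br_w|_{B^k}$ is the restriction of $F$ to such a tensor product, which proves (iii). The sum of $B$ and the earlier $v_s$ has dimension at most $2b$. Choose $k+2\ell\le b$ independent functionals vanishing on it. Their values on the $k$ new vectors $v_s$ form such a restriction of $F^{-1}$. A uniform $(k+2\ell)\times k$ matrix has rank $k$ except with probability $q^{-2\ell}$, which proves (i). Finally, given all other steps, $\bu_w$ is such a restriction of scrambler $w+1$, and the later $\bu_{w'}$ do not depend on that scrambler. For $w=2W$ we use the first $N$ remaining steps. The chain rule gives (ii).

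In the wide case, apply Lemma~\ref{lem:short}(b) to scrambler $w$, conditionally on all other steps. It shows that
\[
D(v_w;E\mid\sigma,\cP_w)+D(r_w;E/Q_w\mid\sigma,v_w,\cP_w)=\negl .
\]
The first term and $2W\le n/4$ give (i). By \eqref{eq:cond}, revealing the later vectors $v_{w'}$ increases the second term by at most $\sum_{w'>w}D(v_{w'};E\mid\sigma,\cP_{w'})$, which gives (iii). Given $\cP$ and the event in (i), the $u_s$ are the images of $2W$ independent vectors under a walk of length at least $4WN$. Lemma~\ref{lem:short}(a) gives (ii).

\smallskip
\emph{Splitting the observation.}
Apply Lemma~\ref{lem:algebra} with $R_0=R+Q$. We obtain $R_*\subseteq B_0$, determined by $Q$, with $\dim R_*\le b_*$. Put $V_*=V\cap(E\otimes R_*)$. By \eqref{eq:add} and \eqref{eq:cond},
\begin{equation}
D(G;V\mid\sigma)\le D(G;V_*\mid\sigma,\cP)+\delta,\qquad
\delta=D(G;V/V_*\mid\sigma,Q).\label{eq:split}
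\end{equation}
Given $\cP$, the restriction $G|_{V_*}$ is an observation of type $(a,b_*;m,p,p')$ of the remaining walk. The first term is therefore at most $\Phi_t(a,b_*;m,p,p')$.

To bound $\delta$, we use the windows $W,W-1,\ldots,1$ in this order. Set $V_{W+1}=V$ and
\[
V_w=\{\Xi\in V_{w+1}:\Xi^Tu_s\in R_*\text{ for each marked }s\text{ in window }w\}.
\]
This space contains $V_*$ and is determined by $\cF_w=(\sigma,Q,\bu_w,\ldots,\bu_W)$. Let $\delta_w=D(G;V_w/V_*\mid\cF_w)$. Then $\delta_{W+1}=\delta$, and $\delta_1$ is negligible by (ii) and Lemma~\ref{lem:algebra}. Again by \eqref{eq:add} and \eqref{eq:cond},
\begin{equation}
\delta_{w+1}\le\delta_w+D(G;V_{w+1}/V_w\mid\cF_w).\label{eq:step}
\end{equation}

\smallskip
\emph{Shifting the coefficients.}
Add $1$ to each marked coefficient in window $w$. This preserves the law of the walk and replaces $G$ by
\[
G'=G+\sum_su_sr_s^T,
\]
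where the sum is over the marked steps of that window. It does not change $\sigma$, $\br_w$, or $\bu_{w'}$ for $w'\ge w$. It also does not change $Q$. Indeed, in the wide case $v_1,\ldots,v_w$ are fixed and each later $v_{w'}$ becomes $(I-v_wr_w^T)v_{w'}$. Therefore
\begin{equation}
(\br_w,\cF_w,G')\text{ and }(\br_w,\cF_w,G)\text{ have the same law.}\label{eq:shift}
\end{equation}

Let $\lambda(\Xi)=(\Xi^Tu_s)_s\in B_0^k$, so that $\langle\Xi,G\rangle=\langle\Xi,G'\rangle-\br_w(\lambda(\Xi))$ for $\Xi\in V$. With $U=\lambda(V_{w+1})+R_*^k$, the map $\lambda$ induces an isomorphism from $V_{w+1}/V_w$ to $U/R_*^k$. Given $\cF_w$, $G'|_V$ and $\br_w|_{R_*^k}$, the restriction $G|_{V_w}$ is known, and $G|_{V_{w+1}}$ and $\br_w|_U$ determine each other. Consequently
\begin{align*}
D(G;V_{w+1}/V_w\mid\cF_w)&\le D(\br_w;U/R_*^k\mid\cF_w,G'|_V)\\
&\le D(\br_w;B_0^k/R_*^k\mid\cF_w,G|_V),
\end{align*}
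where the second line uses \eqref{eq:add} and \eqref{eq:shift}.

Now let $Z=(G|_V,\bu_1,\ldots,\bu_{2W})$. We condition further on $(\sigma,\Theta,\cP_w,Z)$ and then replace $R_*^k$ by its subspace $Q_w$. Neither operation decreases the deficiency. The functional $\br_w$ vanishes on $Q_w$ and is determined by $\cP_{w+1}$. Thus \eqref{eq:cond} and (iii) give
\[
D(G;V_{w+1}/V_w\mid\cF_w)\le I(\cP_{w+1};Z\mid\sigma,\Theta,\cP_w)+\negl .
\]

\smallskip
\emph{Summing the information.}
By \eqref{eq:step}, $\delta$ is at most the sum of these mutual informations over $1\le w\le W$, up to a negligible error. The same argument applies to the windows $W+1,\ldots,2W$, with the same $\delta$ and the same $Z$. Adding the two bounds gives
\begin{equation}
2\delta\le I(\cP;Z\mid\sigma,\Theta)+\negl=H(Z\mid\sigma,\Theta)-H(Z\mid\sigma,\cP)+\negl .\label{eq:two}
\end{equation}
Let $V^+=V+A\otimes\operatorname{span}\{v_s\}$. Since $u_s=Gv_s$, knowing $Z$ is equivalent to knowing $G|_{V^+}$ once the $v_s$ are given. In the wide case this shows that $H(Z\mid\sigma,\Theta)\le\E[\dim V^+]\log q$. In the narrow case $Z$ has $\dim V+2Wk\dim A$ coordinates, which equals $\dim V^+$ on the event in (i), so the same bound holds up to a negligible error. Hence
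\[
2\delta\le D(G;V^+\mid\sigma,\cP)+\negl\le\Phi_t(a,b+P;m,p,p'+P)+\negl .
\]
Substituting in \eqref{eq:split} and averaging over the fixed part of the skeleton completes the proof.
\end{proof}

We prove Theorem~\ref{thm:main} by reducing the number of columns and the number of rows in turn.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $M=m+n$ and $\ell=\lceil C'\log(n\log(2q)/\e)\rceil$ for a large absolute constant $C'$. It suffices to show that $\bar d_V(t)$ is negligible for $t\ge60\ell^{20}M$. If $\ell^{18}M>n^2$, this follows from Lemma~\ref{lem:whole} and Pinsker's inequality. Assume therefore that $\ell^{18}M\le n^2$, which implies $\ell^{18}\le n$. For $j\ge0$, define
\[
b_j=\ell^{3j}\sqrt{2\ell^3M},\qquad p_j=\frac{\ell^3M}{b_j},\qquad
\phi_j(t)=\Phi_t(b_j,b_{j+1};M,p_j,p_j).
\]
Note that $p_j\le p_0=b_0/2$, that $b_0\ge\sqrt n$, and that $2b_1\le n/\ell^4$.

We start with $j=0$. Taking $L=A$ shows that every subspace of $A\otimes B$ with $\dim A\le b_0$ and $\dim B\le b$ has type $(b_0,b;0,b_0,0)$. Apply Theorem~\ref{thm:contraction} to this type with $h=1$, so that $P\le20\ell b_0$. For $b_1\le b\le2b_1$, its hypotheses hold with $\tau=8\ell^{16}M$, and $b_*=0$. Its first term vanishes, and its second term is the same maximum with $b+P$ in place of $b$. Since $2\ell P\le b_1$, we may iterate $2\ell$ times from $b=b_1$, and we get
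\begin{equation}
\phi_0(16\ell^{17}M)\le2^{-2\ell}n^2\log q+\negl=\negl .\label{eq:base}
\end{equation}

For $j\ge1$, take $a=b_j$, $p=p_j$ and $h=2p_j$, so that $P=30\ell p_j$. Apply Theorem~\ref{thm:contraction} successively with
\[
b=b_{j+1}+iP,\qquad p'=p_j+iP,\qquad i=0,\ldots,2\ell-1 .
\]
We have $p_j+2\ell P\le\ell^3p_j=p_{j-1}\le b_0/2$. Hence $b\le2b_{j+1}$, and the hypotheses hold with $\tau=6\ell^{16}M$. Moreover,
\[
b_*\le p_{j-1}+M/h=p_{j-1}+b_{j-1}/2\le b_{j-1}.
\]
By \eqref{eq:sym}, the first term in each application is bounded by $\phi_{j-1}$. Summing the geometric series gives
\begin{equation}
\phi_j(t+12\ell^{17}M)\le2\phi_{j-1}(t)+\negl ,\label{eq:level}
\end{equation}
with an error that is uniform in $j$.

Let $J$ be the first index with $b_J\ge n$, so that $J\le\log n\le\ell$. By \eqref{eq:base} and \eqref{eq:level}, $\phi_J(\ell^{19}M)\le2^{J+1}\negl$, which is negligible. Every subspace of dimension at most $M$ has type $(b_J,b_{J+1};M,p_J,p_J)$, and a starting matrix $X$ only changes $V$ by an invertible map. So for $t\ge\ell^{19}M$ and every $X$, the law of $(G_tX)|_V$ given $\sigma$ has negligible mean distance from the uniform law on $V^*$. As in \citet[Lemma~3.5]{BJN}, averaging over $X\sim\Pi$ shows that $\Pi_V$ is also within negligible distance of that law. The triangle inequality proves the first assertion.

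If $q<(5000n)^{6n^2}$, then $\log(n\log(2q)/\e)=O(\log(n/\e))$, and the second assertion follows from the first. For larger $q$ it follows from \citet[Theorem~1.1]{BJN}. That theorem states that, for $n\ge256$, $\e\le1/4$ and any start, after $O(|S|+n\log(n/\e))$ steps the conditional distance for an entry set $S$ exceeds $\e$ with probability at most $\e$. We apply it with $\e/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
Let $m=|S_n|\ge n$. Theorem~\ref{thm:main} gives $T_\e\le\bar T_\e\le m^{1+o(1)}$. Since $|\SL_n(\F)|\ge q^{n^2-1}/2$, every atom of $\Pi_V$ has mass at most $2q^{1-m}$. The matrix $G_t$ takes at most $(n^2q)^t\le q^{t\log_2(2n^2)}$ values. Thus $d_V(t)\ge1-2q^{1-m+t\log_2(2n^2)}$, and
\[
T_\e(S_n)\ge\frac{m-1-\log_2(2/(1-\e))}{\log_2(2n^2)}=m^{1-o(1)} .\qedhere
\]
\end{proof}

\section{Applications}
\label{sec:applications}

The first application compares our bound with column mixing. The second restates it as a guarantee for the cryptographic construction.

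\subsection{Application: Diagonals and submatrices}

Let $q=2$ and fix $\e$. The diagonal meets every row and column, so the bounds of \citet{BH} and \citet{PS} give $O(n^2\log n)$ steps. By Theorem~\ref{thm:cutoff}, its mixing time is $n^{1+o(1)}$. For a $k\times k$ submatrix with $k\ge\sqrt n$, column mixing gives $O(nk\log n)$ steps, and the mixing time is $k^{2+o(1)}$. At $k=\sqrt n$ the exponent falls from $3/2$ to $1$.

\subsection{Application: Trapdoored matrices with a public skeleton}

Publish $\sigma$ and keep the $t$ coefficients as the key. Over any finite field, Theorem~\ref{thm:main} shows that a distinguisher that knows $\sigma$ and reads a fixed set of at most
\[
\frac{t}{C\log^{20}(n/\e)}-n
\]
entries of $G_t$ has advantage at most $\e$ against a sample from $\Pi$, whatever its running time. For example, $t=n^{1+\gamma}$ with $0<\gamma<1$ protects any $n^{1+\gamma-o(1)}$ entries with $\e=n^{-\log n}$. This is nearly the most possible. Given $\sigma$, the matrix takes at most $q^t$ values, so any $t+4$ entries are at distance at least $3/4$ from equilibrium. The entries must be chosen independently of $\sigma$ and of the matrix. We make no claim about computational pseudorandomness.

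\section{The Remaining Logarithmic Gap}
\label{sec:gap}

For $n\ge256$, Theorem~\ref{thm:main} is within a factor $O(\log^{20}(n/\e))$ of the public-skeleton bound in Conjecture~1.3 of \citet{BJN}, and within one more factor of $\log n$ of the hidden-skeleton bound. We have not optimized the exponent $20$. Better bookkeeping alone will not remove it: each use of Theorem~\ref{thm:contraction} costs at least order $m$ steps and halves a deficiency that starts at $m\log q$. Reaching the conjectured order by an entropy method would require a steady gain at each step.

\section{Artificial Intelligence Usage Statement}

The proofs and the text of this manuscript were produced by an artificial intelligence system.

\appendix

\section{Proofs of Lemma~\ref{lem:short} and Lemma~\ref{lem:whole}}

We first show that a few random rows have full rank after a burn-in period. Related burn-in estimates are proved by \citet{PS} and \citet[Section~4]{BJN}.

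\begin{lemma}
\label{lem:span}
Let $Y$ be an $n\times k$ matrix of rank $k$. Let $g_t(d)$ be the expected codimension in $\F^k$ of the span of $d$ distinct, uniformly chosen rows of $G_tY$. For $2k+10\le d\le n$,
\[
g_t(d)\le k(2/3)^{d-2k-10}+n^3e^{-t/(8n)} .
\]
\end{lemma}

\begin{proof}
A step with pair $(i,j)$ can change the span only if row $i$ is chosen and row $j$ is not. This has probability $c_d=d(n-d)/(n(n-1))$. On this event, consider rows $i$ and $j$ modulo the other $d-1$ chosen rows. Let $\beta$ be the probability that row $i$ is zero and row $j$ is not, $\gamma$ the probability that they are nonzero and parallel, and $\zeta$ the probability that they are independent. The rank rises with probability $(1-1/q)\beta$ and falls with probability $\gamma/q$. By exchangeability,
\[
g_t(d-1)-g_t(d)=\beta+\gamma+\zeta,\qquad g_t(d)-g_t(d+1)=\beta+\zeta .
\]
Among these $d+1$ rows, let $\kappa\le k$ be the number that lie outside the span of the others. Then $\beta+\zeta=\E\kappa/(d+1)$ and $\zeta=\E[\kappa(\kappa-1)]/((d+1)d)$. For $d\ge2k$ this gives $\zeta\le(\beta+\zeta)/2$. Since $q\ge2$, we conclude that for $2k\le d<n$,
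\[
g_{t+1}(d)\le g_t(d)+c_d\Big[\tfrac12\big(g_t(d-1)-g_t(d)\big)+\tfrac34\big(g_t(d+1)-g_t(d)\big)\Big].
\]
The right side is a Markov operator applied to $g_t$, and this operator fixes $(2/3)^d$. For $\psi(d)=n(n-d)/d$ and $d\ge10$, the bracket equals $n^2(5-d)/(4d(d^2-1))\le-n^2/(8d^2)$. So the operator multiplies $\psi$ by at most $1-1/(8n)$. Induction on $t$ gives
\[
g_t(d)\le k(2/3)^{d-2k-10}+k\big(1-\tfrac1{8n}\big)^t\psi(d),
\]
because this holds at $t=0$, at $d=2k+10$, and at $d=n$, where $g_t(n)=0$.
\end{proof}

We also need two entropy inequalities. Let a finite group $\cU$ act on a finite set, and let $P_\cU\mu$ be the law obtained by applying a uniform element of $\cU$ to a sample from $\mu$. Put
\[
\cE_\cU(\mu)=H(P_\cU\mu)-H(\mu)=\operatorname{KL}(\mu\,\|\,P_\cU\mu).
\]
This is the mean relative entropy of $\mu$ from the uniform law on an orbit. The chain rule and data processing give $\operatorname{KL}(\mu\,\|\,P_\cU\mu')\le\cE_\cU(\mu)+\operatorname{KL}(\mu\,\|\,\mu')$. Iterating, as in \citet{GR},
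\begin{equation}
\operatorname{KL}(\mu\,\|\,P_{\cU_1}\cdots P_{\cU_k}\mu)\le\sum_{s=1}^k\cE_{\cU_s}(\mu).\label{eq:word}
\end{equation}
In particular, $\cE$ is subadditive over commuting groups.

Let $\cU_{ij}=\{I+\alpha e_ie_j^T:\alpha\in\F\}$. For disjoint index sets $J_1,J_2$, the groups $\cU_{ij}$ with $i\in J_1$ and $j\in J_2$ commute. Call their product $\cU_{J_1,J_2}$. Suppose that $\SL_n(\F)$ acts on a finite set, that $Z_t=G_tz_0$, and that $\mu_t$ is the law of $Z_t$ given $\sigma$. The gain $\gamma_t=H(Z_{t+1}\mid\sigma)-H(Z_t\mid\sigma)$ is the mean of $\cE_{\cU_{ij}}(\mu_t)$ over $\sigma$ and a uniform pair $(i,j)$. For uniformly chosen disjoint sets of fixed sizes, it follows that
\begin{equation}
\E\,\cE_{\cU_{J_1,J_2}}(\mu_t)\le|J_1||J_2|\,\gamma_t .\label{eq:gain}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
(a) We decompose the entropy over rows, as do \citet{BH} and \citet{PS}. Let the columns of $Y$ be a basis of $B$. Put $Z_t=G_tY$ and $D_t=\Delta_t(E\otimes B)$, so that $\gamma_t=D_t-D_{t+1}\ge0$. By the chain rule, $D_t$ is at most the sum over $i$ of the deficiency of row $i$ given $\sigma$ and all other rows. Choose $i$ uniformly, and choose a set $J$ of $d=2k+4\ell$ other indices uniformly. If the rows in $J$ span $\F^k$, the orbit of $\cU_{\{i\},J}$ consists of all values of row $i$ with the other rows fixed. For $t\ge8n\ell$, Lemma~\ref{lem:span} and \eqref{eq:gain} therefore give
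\[
D_t\le nd\,(D_t-D_{t+1})+\negl .
\]
Since $D_0\le n^2\log q$, $D_t$ is negligible from time $8n\ell+nd\ell\le kn\ell^3$ on.

(b) Since $G_N^{-1}$ is a walk, we may instead consider $Z_t=(x,y)=(G_t^{-T}x_0,G_ty_0)$. The quantity to bound is $D_N$, where $D_t=(2n-1)\log q-H(Z_t\mid\sigma)$. Let $t\ge n\ell^3$, so that $D(y;E\mid\sigma)$ is negligible by (a).

Choose an index $j$ and sets $J_0,J_1$ of size $4\ell$ uniformly, with all three disjoint. Lemma~\ref{lem:span} with $k=1$, applied to $G_t$ and to $G_t^{-T}$, shows that $y_{J_0}\ne0$ and $x_{J_1}\ne0$ except with negligible probability. Let $U_j$ be the space of vectors in $y^\perp$ supported on $J_2=J_0\cup\{j\}$. If $y_{J_0}\ne0$, the spaces $U_j$ with $j\notin J_0$ span $y^\perp$. Applying \eqref{eq:word} to these translation groups gives
\[
D(x;E/\langle y\rangle\mid\sigma,y)\le n\,\E\,\cE_{U_j}\big(\operatorname{Law}(x\mid\sigma,y)\big)+\negl .
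\]
If $i\in J_1$, $x_i\ne0$ and $z\in U_j$, then $I-x_i^{-1}e_iz^T\in\cU_{J_1,J_2}$ sends $(x,y)$ to $(x+z,y)$. The coordinates $x_{J_1}$ are constant on the orbits of this group. Hence each orbit with $x_{J_1}\ne0$ is partitioned by the sets $(x+U_j)\times\{y\}$. By the chain rule, the mean relative entropy from uniform on these sets is at most that on the orbit. Now \eqref{eq:gain} gives
\[
D_t\le20n\ell^2(D_t-D_{t+1})+\negl ,
\]
so $D_t$ is negligible from time $21n\ell^3\le N$ on.

(c) Write $G_N=F_2F F_1$, where $F$ has $\lfloor n/20\rfloor$ steps and $F_1,F_2$ each have at least $8n\ell$ steps. Call a step of $F$ \emph{isolated} if neither of its indices occurs in another step of $F$. Each step is isolated with probability at least $4/5$, and changing one pair changes the number of isolated steps by at most $5$. By the bounded differences inequality, there are at least $n/40$ isolated steps except with negligible probability. Given their number, their pairs form a uniform sequence of disjoint ordered pairs, independent of $F_1$ and $F_2$.

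Let $\xi_i=(F_2e_i)|_A$ and $\eta_j=(F_1^Te_j)|_B$. Given $\sigma$ and all other coefficients, $G_N|_{A\otimes B}$ is a constant plus the sum of $\alpha_s\,\xi_{i_s}\otimes\eta_{j_s}$ over the isolated steps. It is exactly uniform if these tensors span $(A\otimes B)^*$. So it suffices to show that they fail to span with negligible probability.

Let $K_s\subseteq A\otimes B$ be the annihilator of the first $s$ tensors. From the indices not used by the first $s$ isolated pairs, choose disjoint sets $J_1,J_2$ uniformly, of sizes $d_1=2\dim A+4\ell$ and $d_2=2\dim B+4\ell$. Each set is marginally uniform and independent of $F_1,F_2$. By Lemma~\ref{lem:span} for $F_2^T$ and $F_1$, the tensors $\xi_i\otimes\eta_j$ with $(i,j)\in J_1\times J_2$ span except with negligible probability. When they span, at least $\dim K_s$ of them do not vanish on $K_s$. A uniform member of $J_1\times J_2$ has the conditional law of the next isolated pair. Therefore
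\[
\E\dim K_{s+1}\le\Big(1-\frac1{d_1d_2}\Big)\E\dim K_s+\negl .
\]
Since $d_1d_2\le16n/\ell^2$, this expectation is negligible once $s\ge n/40$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:whole}]
We construct a word in the groups $\cU_{ij}$ whose product is nearly uniform, and then apply \eqref{eq:word}. Densities are taken with respect to the uniform law.

In $\SL_2(\F)$, the product of uniform elements of $\cU_{12},\cU_{21},\cU_{12}$ puts mass $q^{-3}$ on each matrix with nonzero lower left entry and mass $q^{-2}$ on each element of $\cU_{12}$. Its $L^1$ distance from uniform is $2/q-2/(q^2-1)\le q^{-1/3}$. This distance is submultiplicative under convolution, so thirty repetitions have density at most $1+q^{-7}\le1.01$.

Split the $n$ indices into consecutive pairs and at most one singleton. Multiply a uniform block lower unitriangular matrix, the above word in each $2\times2$ diagonal block, and a uniform block upper unitriangular matrix. This is a word that uses each $\cU_{ij}$ at most $60$ times. Block triangular factorization is unique, and the set of possible products has
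$q^{n^2-\lceil n/2\rceil}(1-q^{-2})^{\lfloor n/2\rfloor}$
elements. The density $f$ of the product therefore satisfies
\[
\norm f_2^2\le\norm f_\infty\le(1.01\cdot4q/3)^{n/2}\le q^{0.72n}.
\]

For $n\ge5$, every nontrivial irreducible complex representation of $\SL_n(\F)$ has dimension at least $q^{n-1}-1$ \citep{LS}. By Plancherel's identity, as in \citet{Gowers}, convolution with $f$ has norm at most $\norm f_2/\sqrt{q^{n-1}-1}\le q^{-n/8}$ on functions of mean zero. Hence
\[
\norm{f^{*\ell}-1}_\infty\le q^{0.72n-(\ell-2)n/8}\le e^{-\ell}.
\]
Applying $\ell$ repetitions of the word to any law thus gives a law bounded by $(1+e^{-\ell})\Pi$. With $D_t=\log|\SL_n(\F)|-H(G_t\mid\sigma)$, inequality \eqref{eq:word} gives
\[
D_t\le60\ell n^2(D_t-D_{t+1})+e^{-\ell}.
\]
Since $D_0\le n^2\log q$, $D_t$ is negligible for $t\ge60n^2\ell^2$.
\end{proof}

\end{document}
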